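\documentclass{amsart}

\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[british]{babel}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\setminus}{\smallsetminus}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Def}[1]{\mathrm{Def}_{#1}}
\newcommand{\pow}[1]{\llbracket #1 \rrbracket}
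\DeclareMathOperator{\Sing}{Sing}

\title[Deformations of normal crossing Fano varieties]{Normal crossing Fano varieties \\ without triple points are unobstructed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a normal crossing Fano variety with no triple points has unobstructed deformations, although its obstruction space need not vanish. We also show that this fails in every dimension $n \geq 2$ once triple points are allowed. This settles a question of Tziolas.
\end{abstract}

\maketitle

\section{Introduction}

We work over the field $\CC$ of complex numbers.

\medskip

A \emph{normal crossing Fano variety} is a connected projective scheme $X$ of pure dimension $n$ which is \'etale locally isomorphic to $\{x_1 \cdots x_k = 0\} \subset \Aff^{n+1}$ and whose dualising sheaf is anti-ample. We say that $X$ has \emph{no triple points} if $k \leq 2$ at every point. The sheaf $\cT^1_X = \mathcal{E}xt^1(\Omega_X, \cO_X)$ of local first-order deformations is a line bundle on the singular locus of $X$.

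Smooth Fano varieties are unobstructed by Kodaira--Akizuki--Nakano vanishing. Unobstructedness persists for several classes of normal Fano varieties: terminal $3$-folds \cite{sano} and, in dimension at least $3$, local complete intersections whose singularities are $1$-Du Bois \cite{friedman_laza} or isolated \cite{tenie}. In his study of smoothings, Tziolas~\cite{tziolas} raised the corresponding problem for the simplest non-normal singularities:

\begin{question} \label{question}
Does every normal crossing Fano variety have unobstructed deformations?
\end{question}

Tziolas proved that $\rH^2(T_X) = 0$ for every such $X$. Hence locally trivial deformations are unobstructed, and all obstructions lie in $\rH^1(\cT^1_X)$. He also showed that this last group vanishes in each of the following two situations.
\begin{enumerate}
\item[(i)] $X$ is d-semistable in the sense of Friedman~\cite{friedman}, i.e.\ $\cT^1_X$ is trivial.
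\item[(ii)] $X$ has no triple points and $\cT^1_X$ is globally generated.
\end{enumerate}
Global generation of $\cT^1_X$ is also a hypothesis of the smoothing theorem of Felten, Filip and Ruddat~\cite{ffr}. However, the Fano condition does not force $\cT^1_X$ to be nef. The groups $\rH^0(\cT^1_X)$ and $\rH^1(\cT^1_X)$ can both be non-zero even if there are no triple points (Example~\ref{ex:nonzero}).

\medskip

We show that the answer to Question~\ref{question} is negative in general, and that it is positive in (ii) with no assumption on $\cT^1_X$:

\begin{theorem} \label{thm:main}
Let $n \geq 2$ be an integer.
\begin{enumerate}
\item Every normal crossing Fano $n$-fold with no triple points has unobstructed deformations.
\item There is a normal crossing Fano $n$-fold $X$, with exactly three irreducible components, all smooth, such that the hull of $\Def{X}$ is $\CC\pow{s_1,s_2,s_3,s_4}/(s_1 s_2)$.
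\end{enumerate}
\end{theorem}

\begin{cor} \label{cor:normal}
Let $X$ be a singular normal crossing Fano variety of dimension at least $2$ with no triple points. Then $X$ is the special fibre of a flat projective family over $\CC\pow{t}$ with normal generic fibre if and only if $\rH^0(\cT^1_X) \neq 0$. If some non-zero section of $\cT^1_X$ has smooth or empty zero scheme, then $X$ is smoothable.
\end{cor}

Let us outline the argument for (1). A singular $X$ with no triple points consists of two components meeting along a Fano manifold $D$. A first-order deformation $\xi$ of $X$ which is not locally trivial determines an effective divisor on $D$. We blow up its prime components, one at a time, inside one component of $X$, until we reach a scheme whose $\cT^1$ is trivial along $D$. For smooth centres this is the classical way of achieving d-semistability (see \cite{friedman, kawamata_namikawa}). Here the centres can be arbitrarily singular, so the components of the new scheme can be singular too. Nevertheless, we show that $\xi$ lifts to the new scheme and that the obstruction space of the latter is zero. We then extend the lift to all orders and blow down.

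Both assertions rest on a vanishing theorem which may be of independent interest: $\rH^1(D, \cO_D(E)) = 0$ for \emph{every} prime divisor $E$ on a Fano manifold $D$ (Proposition~\ref{prop:vanishing}). We prove it with the minimal model program, using the discrepancy argument which underlies Shokurov's notion of difficulty~\cite{shokurov}.

The varieties in (2) are products of $\PP^{n-2}$ with a surface $\PP^2 \cup \FF_1 \cup \FF_2$ of degree $8$, which can be smoothed both to $\PP^1 \times \PP^1$ and to $\FF_1$. For surfaces of general type, non-normal surfaces lying on two smoothing components were found by Rana and Rollenske~\cite{rana_rollenske}.

\medskip

In our examples every global section of $\cT^1_X$ vanishes along the triple locus. We do not know whether a first-order deformation of a normal crossing Fano variety can be obstructed when the associated section of $\cT^1_X$ does not vanish identically on any stratum of $\Sing X$.

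\subsection*{Notation and conventions}
A Fano manifold is a smooth connected projective variety with ample anticanonical divisor. We abbreviate `local complete intersection' to lci, and $\FF_a$ is the $a$-th Hirzebruch surface. The cohomology sheaves of a complex are denoted by $\cH^i$ and its hypercohomology groups by $\HH^i$. For the minimal model program we follow the terminology of \cite{km}.

\section{The tangent complex} \label{sec:tangent}

Let $Y$ be a reduced lci scheme of finite type over $\CC$, let $\mathbb{L}_Y$ be its cotangent complex, and set $\TT_Y = R\mathcal{H}om(\mathbb{L}_Y, \cO_Y)$. The only cohomology sheaves of $\TT_Y$ are the tangent sheaf $T_Y$ in degree $0$ and $\cT^1_Y$ in degree $1$. The deformation functor $\Def{Y}$ has tangent space $\HH^1(\TT_Y)$ and its obstructions lie in $\HH^2(\TT_Y)$ \cite[Chapter~III]{illusie}. If $Y$ is proper, then $\Def{Y}$ has a hull.

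We call $\xi \in \HH^1(\TT_Y)$ \emph{integrable} if it extends to a compatible system of deformations over the rings $\CC[t]/(t^m)$, $m \geq 2$.

\begin{lemma} \label{lem:arcs}
If $Y$ is proper and every element of $\HH^1(\TT_Y)$ is integrable, then $Y$ is unobstructed.
\end{lemma}

\begin{proof}
Write the hull as $\CC\pow{s_1, \dots, s_N}/I$ with $I \subseteq (s_1, \dots, s_N)^2$. By versality, for every $v \in \CC^N$ there is a homomorphism from the hull to $\CC\pow{t}$ which sends $s_i$ to $v_i t$ modulo $t^2$. The homogeneous part of lowest degree of a non-zero element of $I$ would vanish at every $v$. Hence $I = 0$.
\end{proof}

Now let $\pi \colon Y' \to Y$ be a proper morphism of reduced lci schemes such that $R\pi_* \cO_{Y'} = \cO_Y$. The differential of $\pi$ and the projection formula give a morphism
\begin{equation} \label{eq:dpi}
d\pi \colon R\pi_* \TT_{Y'} \longrightarrow R\pi_* L\pi^* \TT_Y = \TT_Y.
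\end{equation}
Its cone is $R\pi_* \TT_{Y'/Y}[1]$, where $\TT_{Y'/Y}$ is the dual of the relative cotangent complex.

Pushing forward the structure sheaf of an infinitesimal deformation of $Y'$ gives a deformation of $Y$, together with an extension of $\pi$ (see \cite[\S1]{wahl}). So there is a natural transformation $\Def{Y'} \to \Def{Y}$. If $\pi$ extends to a morphism between first-order deformations, then their classes have the same image in $\HH^1(L\pi^* \TT_Y)$. Therefore the map on tangent spaces is induced by \eqref{eq:dpi}. In particular, \emph{$d\pi$ sends integrable elements to integrable elements}.

\section{Fano varieties with no triple points} \label{sec:double}

The next lemma is known (see \cite{tziolas} for the vanishing); we include the short proof.

\begin{lemma} \label{lem:structure}
Let $X$ be a singular normal crossing Fano variety of dimension $n \geq 2$ with no triple points. Then $X$ is the union of two smooth varieties $X_1$ and $X_2$, and $D = X_1 \cap X_2$ is a Fano manifold. Moreover $\rH^q(T_X) = 0$ for $q \geq 2$.
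\end{lemma}

\begin{proof}
Let $X_i$ be the connected components of the normalisation of $X$ and let $D_i \subset X_i$ be the preimage of $\Sing X$. Then $X_i$ is smooth, $D_i$ is a smooth non-empty divisor, $A_i = -K_{X_i} - D_i$ is ample, and $\coprod_i D_i \to \Sing X$ is an \'etale double cover.

By Kodaira vanishing $\rH^1(\cO_{X_i}(-D_i)) = 0$, so $D_i$ is connected. By adjunction $D_i$ is a Fano manifold. Since $\chi(\cO_{D_i}) = 1$, it has no involution without fixed points. Thus each $D_i$ is glued to exactly one $D_j$, with $j \neq i$. As $X$ is connected, the first assertion follows.

On $\{xy = 0\} \times \Aff^{n-1}$ the tangent sheaf is generated by $x \partial_x$, $y \partial_y$ and the vector fields of the second factor. This gives an exact sequence
\begin{equation} \label{eq:tangent_sheaf}
0 \longrightarrow T_{X_1}(-D) \oplus T_{X_2}(-D) \longrightarrow T_X \longrightarrow T_D \longrightarrow 0.
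\end{equation}
We have $T_{X_i}(-D) \simeq \Omega_{X_i}^{n-1}(A_i)$ and $T_D \simeq \Omega_D^{n-2}(-K_D)$. By Kodaira--Akizuki--Nakano vanishing these sheaves have no cohomology in degrees $q \geq 2$.
\end{proof}

In this situation $\cT^1_X \simeq N_{D/X_1} \otimes N_{D/X_2}$ by \cite[\S2]{friedman}. Lemma~\ref{lem:structure} yields an isomorphism $\HH^2(\TT_X) \simeq \rH^1(\cT^1_X)$ and an exact sequence
\begin{equation} \label{eq:T1}
0 \longrightarrow \rH^1(T_X) \longrightarrow \HH^1(\TT_X) \longrightarrow \rH^0(\cT^1_X) \longrightarrow 0.
\end{equation}

\begin{example} \label{ex:nonzero}
Let $E$ be the $(-1)$-curve on $\FF_1$. Let $X_1$ be the projectivisation of $\cO \oplus \cO(E)$ over $\FF_1$, and let $D$ and $D_\infty$ be the disjoint sections with normal bundles $\cO(E)$ and $\cO(-E)$. The divisor $-K_{X_1} - D$ has degree $1$ on the fibres. It restricts to the ample divisors $-K_{\FF_1}$ on $D$ and $-K_{\FF_1} - E$ on $D_\infty$, so it is ample. By gluing two copies of $X_1$ along $D$ we get a normal crossing Fano $3$-fold $X$ with $\cT^1_X \simeq \cO_{\FF_1}(2E)$. Both $\rH^0(\cT^1_X)$ and $\HH^2(\TT_X)$ have dimension $1$.
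\end{example}

\section{Prime divisors on Fano manifolds} \label{sec:vanishing}

In the following statement nothing is assumed about the singularities or the positivity of the divisor.

\begin{prop} \label{prop:vanishing}
Let $D$ be a Fano manifold and let $E \subset D$ be a prime divisor. Then $\rH^1(D, \cO_D(E)) = 0$ and $\rH^1(E, \cO_E(E)) = 0$.
\end{prop}

Recall that a normal projective variety $V$ is of \emph{Fano type} if there is an effective $\QQ$-divisor $\Delta$ such that $(V, \Delta)$ is klt and $-(K_V + \Delta)$ is ample. This property is preserved by the steps of a minimal model program \cite[Lemma~2.8]{prokhorov_shokurov}. We will use two facts about a Weil divisor $L$ on a $\QQ$-factorial variety $V$ of Fano type.
\begin{enumerate}
\item[(A)] If $L$ is nef, then $\rH^1(V, \cO_V(L)) = 0$. This is Kawamata--Viehweg vanishing \cite[Theorem~1-2-5]{kmm}.
\item[(B)] The sheaf $\cO_V(L)$ is Cohen--Macaulay \cite[Corollary~5.25]{km}. Hence, for a closed subset $Z \subset V$, the restriction
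\[
\rH^1(V, \cO_V(L)) \longrightarrow \rH^1(V \setminus Z, \cO_V(L))
\]
is injective if $Z$ has codimension at least $2$, and bijective if $Z$ has codimension at least $3$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:vanishing}]
Since $\rH^2(\cO_D) = 0$, the second vanishing follows from the first.

\emph{Step 1: a minimal model program.}
Choose rational numbers $0 < \varepsilon \ll 1$ and $c \gg 0$, and general effective $\QQ$-divisors $B \sim_\QQ -K_D$ and $C \sim_\QQ -cK_D$, such that $(D, B + \varepsilon E + C)$ is klt and $\varepsilon E + C$ is nef. We have $K_D + B + \varepsilon E \sim_\QQ \varepsilon E$ and $B$ is big. By \cite[Corollary~1.4.2]{bchm} the minimal model program for $K_D + B + \varepsilon E$ with scaling of $C$ terminates.

Denote by $D_i$ the varieties which occur, and by $E_i$ and $C_i$ the pushforwards of $E$ and $C$. The ray contracted on $D_i$ is negative on $E_i$ and, by the definition of scaling, positive on $C_i \sim_\QQ -cK_{D_i}$. So each step is also a step of the minimal model program for the canonical divisor. Hence every $D_i$ is $\QQ$-factorial, terminal and of Fano type. In particular, it is smooth in codimension $2$ \cite[Corollary~5.18]{km}.

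All contracted curves lie in $E_i$. Thus there is no contraction of fibre type, a divisorial contraction must contract $E_i$, and the program stops after such a contraction. In other words, we have a sequence of flips
\[
D = D_0 \dashrightarrow D_1 \dashrightarrow \cdots \dashrightarrow D_r,
\]
and either $E_r$ is nef or there is a divisorial contraction $f \colon D_r \to D'$ with exceptional locus $E_r$.

\emph{Step 2: the flips.}
We claim that, for $1 \leq i \leq r$, the flipped locus in $D_i$ has codimension at least $3$. Suppose that it has a component of codimension $2$. The variety $D_i$ is smooth at the generic point of this component. By blowing it up we get a divisor $F$ with discrepancy $a(F, D_i) = 1$. Discrepancies do not decrease under a flip, and they increase strictly if the centre lies in the flipped locus \cite[Lemma~3.38]{km}. Therefore
\[
a(F, D) \leq a(F, D_{i-1}) < 1.
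\]
But $F$ is exceptional over $D$, because $D \dashrightarrow D_i$ is an isomorphism in codimension $1$. As $D$ is smooth, we get $a(F, D) \geq 1$. This contradiction proves the claim.

Let $U$ be the complement of the flipping locus in $D_{i-1}$, which is also the complement of the flipped locus in $D_i$. By (B) we have
\[
\rH^1(D_{i-1}, \cO(E_{i-1})) \hookrightarrow \rH^1(U, \cO(E_i)) \simeq \rH^1(D_i, \cO(E_i)).
\]
So it is enough to show that $\rH^1(D_r, \cO(E_r)) = 0$. If $E_r$ is nef, this is (A).

\emph{Step 3: the divisorial contraction.}
Assume that $f \colon D_r \to D'$ contracts $E_r$ onto $W$. By (A) and (B),
\begin{equation} \label{eq:punctured}
\rH^1(D' \setminus Z, \cO_{D'}) = 0 \qquad \text{if } Z \subset D' \text{ is closed of codimension at least } 3.
\end{equation}

Suppose first that $W$ has codimension $2$. Over the local ring of $D'$ at the generic point of $W$, the map $f$ is a projective birational morphism of regular $2$-dimensional schemes with a single exceptional curve. So it is the blow-up of the closed point. Hence there is a closed subset $Z \subsetneq W$ such that $D'$ and $W$ are smooth along $W \setminus Z$, and $f$ is the blow-up of $W$ over $D' \setminus Z$. Over this open set we have $Rf_* \cO(E_r) = \cO_{D'}$. As $f^{-1}(Z) \subsetneq E_r$ has codimension at least $2$ in $D_r$, (B) and \eqref{eq:punctured} give
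\[
\rH^1(D_r, \cO(E_r)) \hookrightarrow \rH^1(D_r \setminus f^{-1}(Z), \cO(E_r)) \simeq \rH^1(D' \setminus Z, \cO_{D'}) = 0.
\]

Suppose now that $W$ has codimension at least $3$. Since $E_r$ is $\QQ$-Cartier, the inclusion of $D_r \setminus E_r \simeq D' \setminus W$ in $D_r$ is an affine morphism. So \eqref{eq:punctured} gives
\[
\varinjlim_m \rH^1(D_r, \cO(mE_r)) = \rH^1(D_r \setminus E_r, \cO) = 0.
\]
It remains to see that the transition maps are injective. For this it suffices that $G_m = \cO(mE_r)/\cO((m-1)E_r)$ has no non-zero global section for $m \geq 1$.

A local section of $\cO(mE_r)$ lies in $\cO((m-1)E_r)$ as soon as it does so at the generic point of $E_r$. Hence a non-zero section $\gamma$ of $G_m$ is non-zero at that point, and so is $\gamma^k \in \rH^0(G_{km})$ for every $k \geq 1$. Choose $k$ such that $kE_r$ is Cartier. Then $G_{km}$ is the line bundle $\cO_{E_r}(kmE_r)$. It has negative degree on the curves contracted by $f$, and these curves cover $E_r$. Thus $\gamma^k = 0$, a contradiction.
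\end{proof}

\section{Blowing up a divisor of the double locus} \label{sec:blowup}

In this section $Y$ is a reduced proper lci scheme of pure dimension with two irreducible components $Y_1$ and $Y_2$. We assume that $D = Y_1 \cap Y_2$ is non-empty and connected, that $Y_1$ and $Y_2$ are smooth along $D$, and that $Y$ has normal crossings along $D$. We call such a $Y$ a \emph{gluing along $D$}. Singularities away from $D$ are allowed.

The sheaf $\cT^1_Y$ is the direct sum of the line bundle $M_Y = N_{D/Y_1} \otimes N_{D/Y_2}$ on $D$ and of a sheaf whose support is disjoint from $D$. Projecting to the first summand, we define a complex $\Theta_Y$ by the exact triangle
\begin{equation} \label{eq:Theta}
\Theta_Y \longrightarrow \TT_Y \longrightarrow M_Y[-1] \longrightarrow
\end{equation}
and we denote by $\sigma \colon \HH^1(\TT_Y) \to \rH^0(D, M_Y)$ the induced map. If $Y_1$ and $Y_2$ are smooth, then $\Theta_Y = T_Y$.

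Let $E \subset D$ be a prime divisor and let $Y_1'$ be the blow-up of $Y_1$ along $E$. Locally $D$ is defined in $Y_1$ by an equation $x$, and $E$ by a regular sequence $(x,e)$. So $Y_1'$ is locally the hypersurface $\{xb = ea\}$ in $Y_1 \times \PP^1_{[a:b]}$. The strict transform of $D$ is $\{a = 0\}$. It is isomorphic to $D$, it lies in the smooth locus of $Y_1'$, and its normal bundle is $N_{D/Y_1}(-E)$.

Let $Y'$ be the scheme obtained by gluing $Y_1'$ and $Y_2$ along $D$. It is again a gluing along $D$, possibly not projective. It comes with a proper morphism $\pi \colon Y' \to Y$ which is an isomorphism over $Y \setminus E$. The Mayer--Vietoris sequences of the structure sheaves show that $R\pi_* \cO_{Y'} = \cO_Y$. Moreover $M_{Y'} = M_Y(-E) \subset M_Y$.

\begin{prop} \label{prop:blowup}
In the situation above, assume that $\rH^1(E, \cO_E(E)) = 0$.
\begin{enumerate}
\item If $\xi \in \HH^1(\TT_Y)$ and $\sigma(\xi)$ vanishes along $E$, then there exists $\xi' \in \HH^1(\TT_{Y'})$ such that $d\pi(\xi') = \xi$. The inclusion $M_{Y'} \subset M_Y$ sends $\sigma(\xi')$ to $\sigma(\xi)$.
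\item If $\HH^2(\Theta_Y) = 0$, then $\HH^2(\Theta_{Y'}) = 0$.
\end{enumerate}
\end{prop}

The proof consists in computing the cone of \eqref{eq:dpi}. We first treat an affine surface, from which the general case will follow by flat base change.

\begin{example} \label{ex:model}
Let $V = \{xy = 0\} \subset \Aff^3_{x,y,e}$, with components $V_1 = \{y = 0\}$ and $V_2 = \{x = 0\}$ meeting along the $e$-axis $\ell$. Let $V_1'$ be the blow-up of $V_1$ at the origin, and let $\pi \colon V' = V_1' \cup_\ell V_2 \to V$ be the induced morphism.

We claim that $R^1 \pi_* T_{V'} = 0$. There is an exact sequence
\[
0 \longrightarrow T_{V_2}(-\ell) \longrightarrow T_{V'} \longrightarrow T_{V_1'}(-\log \ell) \longrightarrow 0,
\]
whose first term has affine support. Let $\Gamma \subset V_1'$ be the exceptional curve and let $\ell'$ be the strict transform of the $x$-axis. Then $\ell + \Gamma + \ell'$ is the toric boundary of $V_1'$, so we have an exact sequence
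\[
0 \longrightarrow \cO_{V_1'}^{\oplus 2} \longrightarrow T_{V_1'}(-\log \ell) \longrightarrow \cO_\Gamma(-1) \oplus N_{\ell'/V_1'} \longrightarrow 0.
\]
The claim follows, because $\ell'$ is affine.

Hence the cohomology sheaves of $R\pi_* \TT_{V'}$ are $\pi_* T_{V'}$ and $\pi_* \cT^1_{V'}$. A vector field $\partial$ on $V$ is tangent to $\ell$. It lifts to $V'$ if and only if it vanishes at the origin, i.e.\ if and only if $\partial(e)(0) = 0$. Along $\ell$ the surface $V'$ is $\{ay = 0\}$, with $x = ae$. The generator $\{ay = t\}$ of $\cT^1_{V'}$ is therefore sent to $\{xy = te\}$. So $\pi_* \cT^1_{V'} \to \cT^1_V$ is multiplication by $e$ on $\cO_\ell$.

In conclusion, the cone $Q_V$ of $d\pi$ has exactly two non-zero cohomology sheaves, $\cH^0$ and $\cH^1$, each equal to the residue field at the origin. The map $T_V \to \cH^0(Q_V)$ is $\partial \mapsto \partial(e)(0)$, and the map $\cT^1_V \to \cH^1(Q_V)$ is restriction to the origin.
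\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:blowup}]
Let $Q = R\pi_* \TT_{Y'/Y}[1]$ be the cone of $d\pi$. It is supported on $E$.

On a small open neighbourhood $U \subset Y$ of a point of $E$ choose three functions $x, y, e$ as follows. The function $x$ vanishes on $Y_2$ and defines $D$ in $Y_1$, the function $y$ vanishes on $Y_1$ and defines $D$ in $Y_2$, and $e \vert_D$ defines $E$ in $D$. They give a morphism $g \colon U \to V$ to the surface of Example~\ref{ex:model}. The map $(x,y) \colon U \to \{xy = 0\} \subset \Aff^2$ is smooth along $D$, and $e \colon D \cap U \to \Aff^1$ is flat. By the fibrewise criterion for flatness we can shrink $U$ so that $g$ is flat and $(x,y)$ is smooth. Then $\cT^1_U = g^* \cT^1_V$, and the scheme-theoretic fibre of $g$ over the origin is $E \cap U$.

Blowing up and gluing commute with flat base change, so $\pi^{-1}(U) = U \times_V V'$. Relative cotangent complexes and $R\pi_*$ also commute with flat base change. Thus $Q \vert_U \simeq g^* Q_V$, and the map $\TT_U \to Q \vert_U$ is the composition $\TT_U \to g^* \TT_V \to g^* Q_V$. By Example~\ref{ex:model} the only cohomology sheaves of $Q$ are two line bundles $\cH^0(Q)$ and $\cH^1(Q)$ on $E$, and the map $M_Y \to \cH^1(Q)$ identifies $\cH^1(Q)$ with $M_Y \vert_E$.

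In the trivialisation given by $g$, the map $T_Y \to \cH^0(Q)$ is $\partial \mapsto \partial(e) \vert_E$. The natural map $T_Y \to T_D \to \cO_E(E)$ is given by the same formula. We get local isomorphisms between $\cH^0(Q)$ and $\cO_E(E)$ which commute with the maps from $T_Y$. These maps are surjective at the generic point of the integral scheme $E$, so the local isomorphisms agree on overlaps. Therefore
\begin{equation} \label{eq:Q}
\cH^0(Q) \simeq \cO_E(E), \qquad \cH^1(Q) \simeq M_Y \vert_E.
\end{equation}

We prove (1). By \eqref{eq:Q} and our assumption, $\HH^1(Q) \to \rH^0(M_Y \vert_E)$ is injective. The image of $\xi$ in the latter group is $\sigma(\xi) \vert_E = 0$. So $\xi$ maps to zero in $\HH^1(Q)$ and lifts to some $\xi'$. The sections $\sigma(\xi')$ and $\sigma(\xi)$ agree on $D \setminus E$, hence on $D$.

We prove (2). Consider the square
\[
\xymatrix{
R\pi_* \TT_{Y'} \ar[r] \ar[d]_{d\pi} & M_{Y'}[-1] \ar[d] \\
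\TT_Y \ar[r] & M_Y[-1].
}
\]
Since $\cT^1_Y \to \cH^1(Q)$ is surjective, $R\pi_* \TT_{Y'}$ has no cohomology in degrees at least $2$. So a morphism from this complex to $M_Y[-1]$ is determined by its effect on $\cH^1$. The two compositions agree away from $E$, and $M_Y$ has no local sections supported on $E$. Hence the square commutes.

Completing the square to a $3 \times 3$ diagram, we get a complex $Q_0$ and exact triangles
\[
R\pi_* \Theta_{Y'} \longrightarrow \Theta_Y \longrightarrow Q_0 \longrightarrow
\qquad \text{and} \qquad
Q_0 \longrightarrow Q \longrightarrow M_Y \vert_E[-1] \longrightarrow.
\]
The map $Q \to M_Y \vert_E[-1]$ is compatible with $\TT_Y \to M_Y[-1]$, so it is an isomorphism on $\cH^1$. By \eqref{eq:Q} we have $Q_0 \simeq \cO_E(E)$. Now (2) follows from the exact sequence
\[
\rH^1(\cO_E(E)) \longrightarrow \HH^2(\Theta_{Y'}) \longrightarrow \HH^2(\Theta_Y). \qedhere
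\]
\end{proof}

\section{A surface with a triple point} \label{sec:example}

Let $A$ be the $\PP^2$-bundle over $\PP^1$ with Cox coordinates $t_0, t_1$ on the base and $z_0, z_1, z_2$ on the fibres, whose degrees are the columns of
\[
\begin{array}{ccccc}
t_0 & t_1 & z_0 & z_1 & z_2 \\ \hline
1 & 1 & 0 & -1 & -2 \\
0 & 0 & 1 & 1 & 1.
\end{array}
\]
Its nef cone is spanned by $(1,0)$ and $(0,1)$, and $-K_A = (-1,3)$. Consider the simple normal crossing divisor
\[
S = \{ t_0 z_1 z_2 = 0 \} \subset A
\]
of class $(-2,2)$. Since $-K_A - S = (1,1)$ is ample, $S$ is a normal crossing Fano surface. By Kodaira vanishing $\cO_A(-S)$ has no higher cohomology, so $\rH^1(\cO_S) = \rH^2(\cO_S) = 0$.

\begin{prop} \label{prop:surface}
The hull of $\Def{S}$ is $\CC\pow{s_1,s_2,s_3,s_4}/(s_1 s_2)$.
\end{prop}

On the chart $\{t_1 = z_0 = 1\}$ we use the coordinates $x_1 = t_0$, $x_2 = z_1$, $x_3 = z_2$. The origin $p$ is the only triple point of $S$. The components $S_i = \{x_i = 0\}$ are $S_1 \simeq \PP^2$, $S_2 \simeq \FF_2$ and $S_3 \simeq \FF_1$. Let $C_k \simeq \PP^1$ be the closure of the $x_k$-axis. Then $C_1$ is the negative section of both $S_2$ and $S_3$. The curves $C_2$ and $C_3$ are lines in $S_1$, and fibres of $S_3$ and of $S_2$ respectively.

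\begin{example} \label{ex:smoothings}
We construct two smoothings of $S$ over the line with coordinate $\varepsilon$.

The first is the family
\[
\{ t_0 z_1 z_2 + \varepsilon (z_0 z_2 + z_1^2) = 0 \} \subset A \times \Aff^1.
\]
For $\varepsilon \neq 0$ every fibre over $\PP^1$ is a smooth conic, so we get a Hirzebruch surface. Its anticanonical divisor is ample and has degree $1$ on the curve $C_1$, which lies on the surface. Hence the surface is $\FF_1$.

For the second, let $A'$ be the $\PP^3$-bundle over $\PP^1$ with fibre coordinates $z_0$ of degree $(0,1)$ and $z_1, w_0, w_1$ of degree $(-1,1)$. Consider the family of complete intersections
\[
\{ t_0 w_1 - t_1 w_0 = \varepsilon z_0, \ \ w_0 z_1 = \varepsilon w_1^2 \} \subset A' \times \Aff^1.
\]
For $\varepsilon = 0$ the first equation defines the image of the embedding $A \hookrightarrow A'$ given by $w_i = t_i z_2$, and the second cuts out $S$. For $\varepsilon \neq 0$ the first equation eliminates $z_0$ and defines $\PP^1 \times \PP^2$, and the second cuts out the product of $\PP^1$ with a smooth conic. Hence the surface is $\PP^1 \times \PP^1$.
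\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:surface}]
We first show that $S$ is obstructed. Embed $S$ in a projective space $\PP$ by a high power of $\omega_S^{-1}$. The Euler sequence and $\rH^2(\cO_S) = 0$ give $\rH^1(T_\PP \vert_S) = 0$, so the local Hilbert functor of $S$ is smooth over $\Def{S}$. If $S$ were unobstructed, it would lie on a single irreducible component of the Hilbert scheme. The locus of smooth surfaces in this component is connected, and by Example~\ref{ex:smoothings} it would contain both $\FF_1$ and $\PP^1 \times \PP^1$. This is impossible, as their intersection forms have different parity.

To find the equation of the hull we use the $\ZZ^3$-grading induced by the torus of $A$, in which $x_1, x_2, x_3$ have the standard basis vectors as degrees. Such gradings are used to locate obstructions in \cite{ilten_turo, fpr}.

Let $B_i \subset S_i$ be the union of the two double curves on $S_i$. We have an exact sequence
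\[
0 \longrightarrow T_S \longrightarrow \bigoplus_i T_{S_i}(-\log B_i) \longrightarrow \bigoplus_k T_{C_k}(-p) \longrightarrow 0,
\]
where the last map takes differences of restrictions. The sheaf $T_{S_1}(-\log B_1)$ is $\cO \oplus \cO(1)$. For $S_i \simeq \FF_a$ with fibre class $F$, the sheaf $T_{S_i}(-\log B_i)$ is an extension of the pullback of $T_{C_1}(-p)$ by the nef line bundle $\cO(C_1 + aF)$. So the last two terms of the sequence have no higher cohomology.

The space $\rH^0(T_{C_k}(-p))$ is spanned by $x_k \partial_{x_k}$ and $x_k^2 \partial_{x_k}$. The first of these extends to a torus-invariant vector field on a component containing $C_k$, which vanishes on the other double curve of that component. The second also extends to a homogeneous logarithmic vector field: on $S_1$ if $k \in \{2,3\}$, and on $S_2$ if $k = 1$. This extension vanishes on the other double curve for degree reasons. Hence the last map is surjective on global sections, and $\rH^1(T_S) = \rH^2(T_S) = 0$. Therefore
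\[
\HH^1(\TT_S) = \rH^0(\cT^1_S), \qquad \HH^2(\TT_S) = \rH^1(\cT^1_S).
\]

The line bundle $\cT^1_S = \cO_A(S) \vert_{C_1 \cup C_2 \cup C_3}$ has degrees $-2, 2, 2$ on $C_1, C_2, C_3$. We trivialise it on our chart by means of the equation $x_1 x_2 x_3$, so that a monomial $x^u$ has degree $u - (1,1,1)$. Consider the exact sequence
\[
0 \longrightarrow \bigoplus_k \cT^1_S \vert_{C_k}(-p) \longrightarrow \cT^1_S \longrightarrow \cO_p \longrightarrow 0.
\]
For the first term, $\rH^0$ has basis $x_2, x_3, x_2^2, x_3^2$, and $\rH^1$ has a basis consisting of the \v{C}ech classes of $1$ and $x_1^{-1}$ on $C_1$. The connecting map sends a generator of $\rH^0(\cO_p)$ to the class of $1$. Thus $\HH^1(\TT_S)$ has dimension $4$, with degrees
\[
u_1 = (-1,0,-1), \quad u_2 = (-1,-1,0), \quad u_3 = (-1,1,-1), \quad u_4 = (-1,-1,1),
\]
and $\HH^2(\TT_S)$ has dimension $1$, with degree $(-2,-1,-1)$.

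The hull can be chosen to be torus-equivariant \cite{rim}. Let $s_1, \dots, s_4$ be coordinates dual to the basis above. Since $S$ is obstructed, the hull is defined by one non-zero power series, all of whose monomials $\prod_i s_i^{m_i}$ satisfy $\sum_i m_i u_i = (-2,-1,-1)$. The first coordinate forces $\sum_i m_i = 2$, and then the only solution is $u_1 + u_2$. So the equation is a non-zero multiple of $s_1 s_2$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:normal}} \label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $X$ be a normal crossing Fano $n$-fold with no triple points. We may assume that $X$ is singular. By Lemma~\ref{lem:structure}, $X$ is a gluing along a Fano manifold $D$ and $\HH^2(\Theta_X) = \rH^2(T_X) = 0$. By Lemma~\ref{lem:arcs} it suffices to show that every $\xi \in \HH^1(\TT_X)$ is integrable.

If $\sigma(\xi) = 0$, then $\xi$ is locally trivial by \eqref{eq:T1}. It is integrable because the obstructions to locally trivial deformations lie in $\rH^2(T_X) = 0$.

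If $\sigma(\xi) \neq 0$, write its divisor of zeros as $E_1 + \dots + E_r$, where the $E_j$ are prime divisors on $D$, not necessarily distinct, and $r \geq 0$. Set $Y^{(0)} = X$ and $\xi_0 = \xi$. For $j = 1, \dots, r$, let $\pi_j \colon Y^{(j)} \to Y^{(j-1)}$ be the modification constructed in \S\ref{sec:blowup} with centre $E_j$. Every $Y^{(j)}$ is a gluing along the same Fano manifold $D$. By Proposition~\ref{prop:vanishing} we have $\rH^1(\cO_{E_j}(E_j)) = 0$, so Proposition~\ref{prop:blowup} applies at each step. Inductively we get $\HH^2(\Theta_{Y^{(j)}}) = 0$, and we find $\xi_j \in \HH^1(\TT_{Y^{(j)}})$ such that $d\pi_j(\xi_j) = \xi_{j-1}$ and the divisor of $\sigma(\xi_j)$ is $E_{j+1} + \dots + E_r$.

Set $Y = Y^{(r)}$. The section $\sigma(\xi_r)$ vanishes nowhere, so $M_Y \simeq \cO_D$. The triangle \eqref{eq:Theta} gives an exact sequence
\[
0 = \HH^2(\Theta_Y) \longrightarrow \HH^2(\TT_Y) \longrightarrow \rH^1(\cO_D) = 0.
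\]
Thus $Y$ is unobstructed and $\xi_r$ is integrable. By the last paragraph of \S\ref{sec:tangent}, $\xi$ is integrable too.

(2) Let $S$ be the surface of \S\ref{sec:example} and set $X = S \times \PP^{n-2}$. This is a normal crossing Fano $n$-fold with three smooth components. Since $\rH^1(\cO_S) = \rH^2(\cO_S) = 0$, the K\"unneth formula shows that the natural maps $\HH^i(\TT_S) \to \HH^i(\TT_X)$ are bijective for $i = 1, 2$. Hence the transformation $\Def{S} \to \Def{X}$ given by the product with $\PP^{n-2}$ is smooth and bijective on tangent spaces. The two functors have the same hull, which is given by Proposition~\ref{prop:surface}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:normal}]
Suppose that $\rH^0(\cT^1_X) = 0$. The functor of locally trivial deformations is smooth and has the same tangent space as $\Def{X}$, so every infinitesimal deformation of $X$ is locally trivial. In any family over $\CC\pow{t}$ with special fibre $X$, the relative singular scheme is therefore flat. Hence the generic fibre is singular in codimension $1$ and is not normal.

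Conversely, let $s$ be a non-zero section of $\cT^1_X$. By \eqref{eq:T1} and Theorem~\ref{thm:main}(1), there is a formal deformation of $X$ over $\CC\pow{t}$ whose first-order part maps to $s$. It comes from a projective family, by Grothendieck's existence theorem applied to the inverse of the relative dualising sheaf.

At a point of $\Sing X$, the Morse lemma with parameters gives formal coordinates $x, y, u_1, \dots, u_{n-1}$ in which the family is $\{xy = t \varphi(u,t)\}$, where $\varphi(u,0)$ represents $s$. The functions $x$, $y$, $\varphi$ and $\partial \varphi / \partial u_i$ vanish on the closure of the singular locus of the generic fibre. So this closure meets $X$ only inside the singular locus of the zero scheme of $s$, which has dimension at most $n-2$. The generic fibre is thus lci and regular in codimension $1$, hence normal. It is smooth if the zero scheme of $s$ is smooth or empty.
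\end{proof}

\end{document}
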